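\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{ALemma}{Lemma}
\renewcommand{\theALemma}{\Alph{ALemma}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Optimal two-dimensional optical orthogonal codes\\[2pt] with weight four and $\lambda=2$ for all large orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} We determine the size of an optimal two-dimensional $(u\times v,4,2)$ optical orthogonal code for all but finitely many pairs $(u,v)$. The upper bound holds for all orders and proves a conjecture of Feng and Chang. The codes attaining it come from a decomposition theorem for dense hypergraphs with a semiregular cyclic automorphism group, valid for every weight and every $\lambda$. This theorem also settles the existence of perfect codes of any fixed weight with $\lambda\le2$ for all large $uv$. In particular, strictly cyclic Steiner quadruple systems and cyclic $(n,k,1)$ difference families exist for all large orders that satisfy the necessary congruences.

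\section{Introduction}

Optical orthogonal codes were introduced in \cite{csw} as signature sequences for optical code-division multiple access. Their two-dimensional version \cite{yk} uses $u$ wavelengths and $v$ time slots. A {\em $2$-D $(u\times v,k,\lambda)$-OOC} is a set of $u\times v$ binary matrices of weight $k$, called {\em codewords}, such that
$$\sum_{i=0}^{u-1}\sum_{j\in\Z_v}a_{ij}b_{i,j+r}\le\lambda$$
for all codewords $(a_{ij})$, $(b_{ij})$ and all $r\in\Z_v$, except when the two codewords coincide and $r=0$. Write $\Phi(u\times v,k,\lambda)$ for the maximum number of codewords. A code of this size is {\em optimal}. We put $n=uv$ throughout and assume $n\ge k>\lambda+1$. The Johnson bound states that $\Phi(u\times v,k,\lambda)$ is at most
$$J(u\times v,k,\lambda)=\Big\lfloor\frac uk\Big\lfloor\frac{n-1}{k-1}\Big\lfloor\cdots\Big\lfloor\frac{n-\lambda}{k-\lambda}\Big\rfloor\cdots\Big\rfloor\Big\rfloor\Big\rfloor .$$
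A code whose size equals this expression without the floors is {\em perfect}. Our main concern is the exact value of $\Phi(u\times v,4,2)$.

\subsection{Literature review}

Feng and Chang \cite{fc} sharpened the Johnson bound for $(k,\lambda)=(4,2)$ to a bound $J^*(u\times v)$, and constructed several infinite families attaining it. They conjectured that for $u\equiv0\pmod6$ and $v\equiv2,4\pmod6$ it can be improved to
\begin{equation}\label{conj}
\Phi(u\times v,4,2)\le\Big\lfloor\frac u4\Big(\Big\lfloor\frac{n-1}3\Big\lfloor\frac{n-2}2\Big\rfloor\Big\rfloor-1\Big)\Big\rfloor-\Big\lfloor\frac u{12}\Big\rfloor .
\end{equation}
A perfect $(1\times n,4,2)$-OOC is a strictly cyclic Steiner quadruple system, and requires $n\equiv2,10\pmod{24}$. Liu and Feng \cite{lf} recently constructed one whenever, in addition, every odd prime factor of $n$ is $1$ or $5$ modulo $12$. They record the general existence problem as open. Table I lists representative exact results.

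\begin{center}\footnotesize
{\bf Table I\\ Some known optimal $2$-D $(u\times v,4,2)$-OOCs}\\[6pt]
\begin{tabular}{|l|c|}\hline
Conditions & Reference\\\hline
$v=1$ & \cite{bj,ji}\\
$u=1$, most $v\le100$ and some infinite families & \cite{cc,fcj}\\
$n=2^m-1$, $m\ge3$ & \cite{am}\\
$u\equiv2,4\pmod6$, $v$ a power of $2$ & \cite{fc}\\
$u$ even, $v=3$ or $v\equiv7\pmod{12}$ a prime & \cite{fc}\\
$n\equiv2,10\pmod{24}$, every odd prime factor of $n$ is $1$ or $5$ modulo $12$ & \cite{lf}\\\hline
\end{tabular}
\end{center}

For general $k$ and $\lambda$, Chee \cite{chee} proved that $\Phi=(1-o(1))J$ as $n\to\infty$, and noted that the existence of Steiner systems with a prescribed semiregular group is open in general. Without a group, existence for large orders is Keevash's theorem \cite{kee}; other proofs are in \cite{dp,gklo,kee2}. Wilson \cite{w72} constructed cyclic $(n,k,1)$ difference families, that is, perfect $(1\times n,k,1)$-OOCs, for large primes $n\equiv1\pmod{k(k-1)}$.

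\subsection{Outline of the paper}

Define
$$\delta=\delta(u,v)=\begin{cases}
(n-1)/2,& n\equiv1,3\pmod6;\\
(n+1)/2,& n\equiv5\pmod6;\\
0,& n\equiv2,4\pmod6,\text{ and $v$ is odd or }4\nmid n;\\
4,& n\equiv0\pmod6,\text{ and $v$ is odd or }4\nmid n;\\
3,& n\equiv4,8\pmod{12}\text{ and $v$ is even};\\
5,& n\equiv0\pmod{12}\text{ and }v\equiv2,4\pmod6;\\
7,& n\equiv0\pmod{12}\text{ and }v\equiv0\pmod6,
\end{cases}$$
and
$$J^{**}(u\times v)=\Big\lfloor\frac u{12}\Big(\binom{n-1}2-\delta\Big)\Big\rfloor-\begin{cases}1,&v=2\text{ and }u\equiv7,11\pmod{12};\\0,&\text{otherwise.}\end{cases}$$
This equals $J^*(u\times v)$ unless $\delta=5$, in which case $J^*-J^{**}=u/12+O(1)$.

\begin{Theorem}\label{main}
For all $u,v$ we have $\Phi(u\times v,4,2)\le J^{**}(u\times v)$. There is an absolute constant $n_0$ such that equality holds whenever $uv\ge n_0$.
\end{Theorem}

Some lower bound on $uv$ is needed, since equality fails for $(u,v)=(1,9),(1,12),(1,13)$ \cite{cc,fcj}. Our second result concerns arbitrary weight. As usual, $\gcd(v,0)=v$.

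\begin{Theorem}\label{perfect}
Let $k>t=\lambda+1\ge2$. A perfect $2$-D $(u\times v,k,\lambda)$-OOC can exist only if
\begin{equation}\label{nec}
\gcd(v,t)=1\qquad\text{and}\qquad \gcd(v,i)\binom{k-i}{t-i}\ \Big|\ \binom{n-i}{t-i}\quad(0\le i<t).
\end{equation}
For $n\ge n_0(k)$ these conditions are sufficient if $\lambda\le2$. They are also sufficient for $\lambda\ge3$ and $n\ge n_0(k)$ if, for each prime $p$ dividing $\gcd(v,k)$, the largest power of $p$ dividing $v$ exceeds $\lambda$.
\end{Theorem}

Section 2 translates the problem into the language of decompositions. Section 3 proves the upper bound and \eqref{conj}. Sections 4 and 5 prove the decomposition theorem, Theorem \ref{decomp}. We deduce Theorem \ref{perfect} in Section 6 and complete Theorem \ref{main} in Section 7. Section 8 says what remains open. Three longer proofs are placed in the Appendices.

\section{Combinatorial descriptions}

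Fix $k>t=\lambda+1\ge2$. All statements about large $n$ are uniform over the factorizations $n=uv$.

\subsection{Codes and decompositions}

Identify the cell $(i,j)$ with $i+uj\in X=\Z_n$. The column shifts form the subgroup $G=u\Z_n$ of order $v$. The words {\em orbit}, {\em translate} and {\em invariant} refer to $G$. The orbits of points are the {\em rows}, and $\ell(x)=\lfloor x/u\rfloor\in\Z_v$ is the column of $x$. A set $I\subseteq X$ is {\em full} if its stabilizer $G_I$ is trivial, and {\em short} otherwise.

A {\em $t$-graph} $H$ is a set of $t$-subsets, called {\em edges}. We write $H^c$ for its complement, $d_H(I)$ for the number of edges containing $I$, and $\Delta(H)$ for the maximum of $d_H(S)$ over $(t-1)$-sets $S$. A {\em decomposition} of $H$ is a set of $k$-sets, called {\em blocks}, whose $t$-subsets partition $H$. It is {\em strictly $v$-cyclic} if it is invariant and all blocks are full.

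The supports of the codewords of a $2$-D $(u\times v,k,t-1)$-OOC are orbit representatives of a strictly $v$-cyclic decomposition of some $t$-graph $H$, and conversely \cite{cw}. The code has $|H|/(v\binom kt)$ codewords. Its {\em leave} is $H^c$, which is empty exactly when the code is perfect. Since $G_I$ permutes the blocks through $I$ freely, all edges of $H$ are full, and
\begin{equation}\label{D}
|G_I|\binom{k-|I|}{t-|I|}\ \Big|\ d_H(I)\qquad\text{whenever }|I|<t.
\end{equation}
Conversely, let $H$ be invariant with only full edges. If the $t$-subsets of the members of a list of $k$-sets lie in $H$ and represent each of its orbits exactly once, then the translates of these $k$-sets form a strictly $v$-cyclic decomposition of $H$.

\subsection{Admissible hypergraphs and known results}

Let $q>s\ge0$. An {\em $s$-vector} is a finite integer combination of $s$-sets. We identify an $s$-graph with the sum of its edges and extend $d_L(I)$ linearly in $L$. For a $q$-set $Q$, let $\partial Q$ be the sum of its $s$-subsets. A vector $L$ is {\em $(q,s)$-divisible} if $\binom{q-|I|}{s-|I|}$ divides $d_L(I)$ whenever $|I|\le s$. Each $\partial Q$ has this property. If $L$ has it and $|J|\le s$, then the {\em link} $L_J=\sum_{T\supseteq J}L(T)\,(T\setminus J)$ is $(q-|J|,s-|J|)$-divisible.

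Unless stated otherwise, $(q,s)=(k,t)$. Let $\Lambda$ be the group of divisible vectors on $X$, and put $N=k!$. Then $NT\in\Lambda$ for every $t$-set $T$. Let $\pi$ be the linear map sending each $t$-set to its orbit, with values in the free abelian group on the orbits. For an invariant $t$-graph $H$, let $\overline H$ be the sum of its orbits, each taken once. We call $H$ {\em admissible} if it is invariant, its edges are full, and $\overline H\in\pi\Lambda$. A $t$-graph with a strictly $v$-cyclic decomposition is admissible.

We use three known theorems, none of which involves a group.

\begin{Theorem}[\cite{gj,w73}]\label{integral}
On a set of at least $q+s$ points, every $(q,s)$-divisible vector is an integer combination of the vectors $\partial Q$, where $Q$ runs over the $q$-subsets.
\end{Theorem}

\begin{Theorem}[\cite{gklo,kee}]\label{exist}
There is $c=c(k)>0$ such that, for large $m$, every divisible $t$-graph $H$ on $m$ points with $\Delta(H^c)\le cm$ has a decomposition.
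\end{Theorem}

\begin{Theorem}[\cite{egj}]\label{nibble}
Let $r\ge2$, $0<\alpha<1$ and $\eps=\alpha/(50r^2)$, and let $D$ be large. Let $\mathcal H$ be an $r$-uniform hypergraph in which each vertex is in at most $D$ edges and each pair of vertices is in at most $D^{1-\alpha}$ edges. Let $\mathcal W$ be a set of non-negative weight functions on its edges, each satisfying $\omega(\mathcal H)\ge D^{1+\alpha}\max_e\omega(e)$. If $|\mathcal W|$ and the number of edges are at most $\exp(D^{\eps^2})$, then there is a matching $\mathcal M$ with $\omega(\mathcal M)=(1\pm D^{-\eps})\omega(\mathcal H)/D$ for all $\omega\in\mathcal W$.
\end{Theorem}

\section{The upper bound for $2$-D $(u\times v,4,2)$-OOCs}

Let $\cL$ be the leave of a $2$-D $(u\times v,4,2)$-OOC. Write $d(x)=d_\cL(\{x\})$, which is the number of edges of the link graph $\cL_x$, and let $\bar d$ be the average of $d(x)$. The number of codewords is $\mu/4$, where
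\begin{equation}\label{mu}
\mu=\frac{|\cL^c|}v=\frac u3\Big(\binom{n-1}2-\bar d\Big).
\end{equation}
For even $v$ put $x'=x+n/2$. The short pairs are the pairs $\{x,x'\}$, and there are none for odd $v$. By Section 2.1:
\begin{itemize}
\item[(a)] $\cL$ is invariant and contains all short triples;
\item[(b)] every pair has degree congruent to $n$ modulo $2$ in $\cL$, and every short pair has degree congruent to $n-2$ modulo $4$;
\item[(c)] $d(x)\equiv\binom{n-1}2\pmod3$ for every $x$.
\end{itemize}
Only the case $\delta=5$ of the next lemma gives a new bound. The other cases recover the bounds in \cite{fc}.

\begin{Lemma}\label{avg}
We have $\bar d\ge\delta$.
\end{Lemma}

\begin{proof}
If $n$ is odd, all $n-1$ vertices of $\cL_x$ have odd degree, so $d(x)\ge(n-1)/2$. For $n\equiv5\pmod6$, condition (c) excludes equality.

Let $n$ be even. Then all degrees in $\cL_x$ are even, so $d(x)$ is at least the number of non-isolated vertices, and $d(x)\ne1,2$. With (c) this gives $d(x)\in\{4,7,10,\ldots\}$ when $3\mid n$. If $v$ is even and $4\mid n$, then $x'$ is not isolated in $\cL_x$, so $d(x)\ge3$. This settles $\delta=0,3,4$.

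Now let $v$ be even and $12\mid n$. Call $x$ {\em light} if $d(x)=4$. Then $\cL_x$ is a $4$-cycle through $x'$. By invariance, the two neighbours of $x'$ on it form a short pair $\{b,b'\}$. We say that $x$ is {\em attached} to $b$ and to $b'$. The point $x'$ is then also light and attached to $b$ and $b'$. Hence the number $a(b)$ of light points attached to any point $b$ is even.

If $x$ is attached to $b$, then $\{x,x',b\}\in\cL$ and $\{x,b,b'\}\notin\cL$. So in $\cL_b$ the vertex $x$ is not isolated, and is neither equal nor adjacent to $b'$. Since $b'$ has at least two neighbours in $\cL_b$, we get $d(b)\ge a(b)+3$. In particular, no point is attached to a light point. The number of light points is therefore
$$\frac12\sum_b a(b)\le\sum_{d(b)\ge7}\frac{d(b)-3}2\le\sum_{d(b)\ge7}(d(b)-5).$$
This says that $\sum_x(d(x)-5)\ge0$, so $\bar d\ge5$.

Finally, suppose also that $3\mid v$, and that $x$ is light. By (a), the $4$-cycle $\cL_x$ has the edge $\{x+n/3,x+2n/3\}$. Every edge of this cycle contains $b$ or $b'$. So $b$ lies in the row of $x$ and is light, a contradiction. Hence $\bar d\ge7$.
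\end{proof}

\begin{Theorem}\label{upper}
$\Phi(u\times v,4,2)\le J^{**}(u\times v)$. In particular, \eqref{conj} holds for all $u\equiv0\pmod6$ and $v\equiv2,4\pmod6$.
\end{Theorem}

\begin{proof}
By \eqref{mu} and Lemma \ref{avg}, only the case $v=2$, $u\equiv7,11\pmod{12}$ needs an argument (it is also proved in \cite{fc}). Here $\binom n3\equiv4\pmod8$, so a code with $J^{**}+1$ codewords would leave exactly four triples. As all pair degrees are even, these are the triples of a $4$-set. That set is invariant, so it contains a short pair of degree $2$. This contradicts (b).

Under the hypotheses of \eqref{conj} we have $\delta=5$, and $r=(\binom{n-1}2-4)/3$ is odd. So $ur/4$ and $u/12$ have the same fractional part, and $J^{**}=\lfloor ur/4-u/12\rfloor=\lfloor ur/4\rfloor-\lfloor u/12\rfloor$. This is the right side of \eqref{conj}.
\end{proof}

\section{Auxiliary structures}

\subsection{The basic idea}

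We decompose a dense admissible $t$-graph $H$ as follows.
\begin{itemize}
\item Step 1: Set aside a sparse random invariant $t$-graph $R\subseteq H$.
\item Step 2: Set aside a sparse invariant $A\subseteq H\setminus R$ such that $A\cup L$ can be decomposed for every admissible $L\subseteq R$.
\item Step 3: Cover almost all other edges by orbits of blocks.
\item Step 4: Cover the few that remain with the help of $R$. Then decompose $A$ together with the unused part of $R$.
\end{itemize}
Without a group, this is the scheme of Delcourt and Postle \cite{dp} and Keevash \cite{kee2}. We also borrow from these papers the use of an integral spanning family, of random greedy embeddings, and of gadgets that stand in for edges. The adjustment of clique weights in Step 3 comes from \cite{bklmo,gklo}, and the hypergraph of orbits in that step was used by Chee \cite{chee}.

The difficulty is Step 2. The known absorbers rely on small subsets of $X$ or on random permutations of $X$, and neither is compatible with a transitive group $G$. The new ingredients are Lemmas \ref{span} and \ref{lift}. The first shrinks the diameters of the edges, where the vortex method of \cite{gklo} shrinks the point set. The second passes from orbits back to ordinary divisibility.

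\subsection{Loads and embeddings}

The {\em load at $S$} of a list $\mathcal U$ of sets is the number of pairs $(U,g)\in\mathcal U\times G$ with $S\subseteq U+g$. The {\em load} of $\mathcal U$ is the maximum of this number over all $(t-1)$-sets $S$. In this subsection, implicit constants depend only on $k$ and a fixed integer $h$.

\begin{Lemma}\label{generic}
Let $U\subseteq X$, $|U|\le h$ and $1\le w\le h$. For a tuple $(z_1,\ldots,z_w)\in X^w$ put $Z=\{z_1,\ldots,z_w\}$.
\begin{enumerate}
\item[$(1)$] For all but $O(n^{w-1})$ tuples, the $z_i$ are distinct and outside $U$, and each $t$-subset of $U\cup Z$ that meets $Z$ is full and is not a translate of another $t$-subset of $U\cup Z$.
\item[$(2)$] For any $t$-graph $F$, there are $O((\Delta(F)+1)n^{w-1})$ tuples for which some $t$-subset of $U\cup Z$ that meets $Z$ lies in $F$. If $F$ is a single orbit, this is $O(n^{w-1})$.
\end{enumerate}
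\end{Lemma}

\begin{proof}
(1) Choose the $z_i$ in turn, avoiding the $O(1)$ solutions $z$ of $z=a+b-c$ and $2z=a+b$, where $a,b,c$ are points of $U$ or earlier choices. Suppose that $T+g=T'$ with $g\ne0$, where $T,T'$ are $t$-subsets of $U\cup Z$ and $T\cup T'$ meets $Z$. Let $z$ be the last chosen point of $T\cup T'$, say $z\in T$. Then $z+g$ is an earlier point. If $z\in T'$, so is $z-g$, and $2z=(z+g)+(z-g)$. Otherwise $z=(z+g)+b-(b+g)$ for any other $b\in T$. Both equations were excluded.

(2) Discard the tuples excluded in (1). Fix the positions of the points of the offending $t$-set, and all entries of the tuple except one that belongs to this set. At most $\Delta(F)$ choices remain. A single orbit has $\Delta(F)\le t$, since $t\ge2$.
\end{proof}

A {\em task} has at most $h$ sets, called {\em roots}, each of size at least $t-1$, whose union has size at most $h$. To perform it is to choose a set $Z$ of at most $h$ points. The sets $U\cup Z$, for $U$ a root, are its {\em enlarged roots}. In an {\em embedding task}, $Z$ is given by a tuple of $w\ge1$ new points, taken from a prescribed set of {\em permitted} tuples. Such a task also prescribes a {\em pattern}. This is a $t$-graph on the root points and the new points, each edge of which contains a new point and lies in an enlarged root.

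\begin{Lemma}\label{embed}
For every $h$ and $0<\xi\le1$ there are $C,\theta_0>0$ such that the following holds for fixed $0<\theta\le\theta_0$ and large $n$. Suppose that the roots of a list of embedding tasks have load at most $\theta n$, and that each task permits at least a proportion $\xi$ of all tuples. Then one can choose permitted tuples, each consisting of distinct points outside the roots of its task, so that all the pattern edges are full and lie in distinct orbits, and the enlarged roots have load at most $C\theta n$.
\end{Lemma}

The proof is in Appendix I.

\subsection{Spanning lists}

A list $\cQ$ of $k$-sets {\em spans} a $t$-graph $R$ if every divisible vector supported on $R$ is an integer combination of the vectors $\partial(Q+g)$ with $Q\in\cQ$ and $g\in G$. The $t$-subsets of the members of $\cQ$ need not be full, distinct, or in $R$.

\begin{Lemma}\label{span}
For every $\eps>0$ there is $\theta>0$ such that, for large $n$, every invariant $t$-graph $R$ with $\Delta(R)\le\theta n$ is spanned by a list of load at most $\eps n$.
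\end{Lemma}

The proof is in Appendix II. Call an invariant $t$-graph $R$ a {\em reserve} if every $t$-set lies in a $k$-set whose other $t$-subsets all belong to $R$.

\begin{Lemma}\label{lift}
If $\cQ$ spans a reserve $R$ and $L\subseteq R$ is admissible, then $\overline L=\sum_{Q\in\cQ}c_Q\,\pi\partial Q$ for some integers $c_Q$.
\end{Lemma}

\begin{proof}
Choose a vector $L_0$ supported on $R$ and a vector $L_1\in\Lambda$ with $\pi L_0=\pi L_1=\overline L$. Then $L_0-L_1=\sum_j a_j((T_j+g_j)-T_j)$ for some integers $a_j$, $t$-sets $T_j$ and $g_j\in G$. As $R$ is a reserve, $T_j$ is congruent modulo $\Lambda$ to a vector $V_j$ supported on $R$. Let $V_j'$ be the translate of $V_j$ by $g_j$. The vector $L_0-\sum_ja_j(V_j'-V_j)$ is supported on $R$, lies in $\Lambda$, and is mapped to $\overline L$ by $\pi$. Express it by means of $\cQ$ and apply $\pi$.
\end{proof}

\section{Absorbing constructions}

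\begin{Construction}\label{absorb}
For every $\eta>0$ there is $\theta>0$ such that the following holds for large $n$. Let $H$ be an invariant $t$-graph and $R\subseteq H$ a reserve, with $\Delta(H^c),\Delta(R)\le\theta n$. Then there is an invariant $A\subseteq H\setminus R$ with $\Delta(A)\le\eta n$ such that $A\cup L$ has a strictly $v$-cyclic decomposition for every admissible $L\subseteq R$.
\end{Construction}

\begin{proof}
A {\em petal} at a $t$-set $T$ is a $t$-graph $\partial(T\cup Z)-T$, where $Z$ is a $(k-t)$-set disjoint from $T$. It is congruent to $-T$ modulo $\Lambda$. A {\em bundle} at $T$ consists of $2N$ petals at $T$ with disjoint sets $Z$. Choose $\eps$ small in terms of $k$ and $\eta$, and then $\theta\le\eps$ as in Lemma \ref{span}.
\begin{itemize}
\item Step 1: Take a list $\cQ$ of load at most $\eps n$ that spans $R$.
\item Step 2: For each $Q\in\cQ$, perform a task with root $Q$ whose pattern consists of one bundle at each $t$-subset of $Q$, on disjoint sets of new points. Let $U_Q$ be the enlarged root.
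\item Step 3: For each orbit $O$ of $t$-sets, fix $T_O\in O$. List the pairs $(Q_1,T_1),\ldots,(Q_m,T_m)$ with $Q_i\in\cQ$, $T_i\subset Q_i$ and $T_i\in O$. Choose $g_i\in G$ with $T_i+g_i=T_O$, and let $B_i$ be the translate by $g_i$ of the bundle of $(Q_i,T_i)$. For each $i<m$, perform a task with roots $U_{Q_i}+g_i$ and $U_{Q_{i+1}}+g_{i+1}$ whose pattern is a bundle $B_i'$ at $T_O$. We call $B_1,B_1',B_2,\ldots,B_{m-1}',B_m$ the {\em chain} of $O$. The enlarged roots of Steps 2 and 3 are called {\em cells}. Any two consecutive bundles of a chain lie in a common cell.
\item Step 4: Fix $m_1$ larger than the size of every cell, and $m_2$ sufficiently large in terms of $m_1$, both congruent to $t-1$ modulo $N$ and depending only on $k$. For each cell $U$, perform a task with root $U$ that adds new points to form sets $U\subset U_1\subset U_2$ with $|U_i|=m_i$. Its pattern is $A_U=\binom{U_2}t\setminus\binom{U_1}t$.
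\end{itemize}
Each of Steps 2--4 is one application of Lemma \ref{embed} with $\xi=1/2$. We permit the tuples whose pattern edges avoid $H^c$, $R$ and the orbits used in earlier steps. Inductively, the roots have load $O(\eps n)$ and the forbidden $t$-graph has $\Delta=O(\eps n)$. So at least half of the tuples are permitted, by Lemma \ref{generic}. Let $A$ be the union of the orbits of all pattern edges. Then $\Delta(A)=O(\eps n)\le\eta n$.

The congruences imposed on $m_1$ and $m_2$ make both complete $t$-graphs in Step 4 divisible. Hence, by Theorem \ref{exist}, $A_U\cup Y$ has a decomposition for every divisible $t$-graph $Y$ on $U$.

Let $L\subseteq R$ be admissible, and take the integers $c_Q$ of Lemma \ref{lift}. We distribute the petals among the cells. First give $U_Q$ exactly $a_Q$ petals from each of its bundles, where $0\le a_Q<N$ and $a_Q\equiv-c_Q\pmod N$. Their union is congruent to $-a_Q\partial Q$, so it is divisible. The number of petals left in the chain of $O$ is now congruent modulo $N$ to $\sum_ic_{Q_i}=\overline L(O)\in\{0,1\}$, and every bundle retains more than $N$ petals.

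Next move along the chain. For each two consecutive bundles, give their common cell all remaining petals of the first and fewer than $N$ petals of the second, so that the number given is a multiple of $N$. Their union is divisible. At the end, the number of petals left in $B_m$ is congruent to $\overline L(O)$. These petals, together with the edge $T_O$ if $O\subseteq L$, form a divisible $t$-graph. Translate it by $-g_m$ and give it to $U_{Q_m}$. Note that $m\ge1$ whenever $O\subseteq L$.

Each cell $U$ has received a divisible $t$-graph $Y_U$, and the $t$-graphs $A_U\cup Y_U$ together represent each orbit of $A\cup L$ exactly once. Decompose each of them and take all translates of the blocks.
\end{proof}

\begin{Theorem}\label{decomp}
For all $k>t\ge2$ there is $\gamma>0$ such that, for large $n=uv$, every admissible $t$-graph $H$ with $\Delta(H^c)\le\gamma n$ has a strictly $v$-cyclic decomposition.
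\end{Theorem}

\begin{proof}
Choose $\eta$ small in terms of $k$, take $\theta\le\eta$ from Construction \ref{absorb}, and put $\gamma=p=\theta/2$. We follow the steps of Section 4.1.

{\em Steps 1 and 2.} Put each orbit of $H$ into $R$ independently with probability $p$. An orbit contributes at most $t$ to the degree of a $(t-1)$-set, so $\Delta(R)\le\theta n$ with probability $1-o(1)$ by Chernoff's bound. For a $t$-set $T$, count the $(k-t)$-tuples that extend $T$ to a $k$-set whose other $t$-subsets lie in $R$. By Lemma \ref{generic}, the mean is at least $2\xi n^{k-t}$, where $\xi=p^{\binom kt}/4$. One orbit affects the count by $O(n^{k-t-1})$, and these effects sum to $O(n^{k-t})$. By the bounded differences inequality, the count is at least $\xi n^{k-t}$ with probability $1-e^{-\Omega(n)}$. Fix an $R$ with $\Delta(R)\le\theta n$ for which this holds for every $T$. It is a reserve. Take $A$ from Construction \ref{absorb} and put $H_1=H\setminus(A\cup R)$, so that $\Delta(H_1^c)\le3\eta n$.

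{\em Step 3.} A {\em clique} is a set whose $t$-subsets all lie in $H_1$. Put $D_0=\binom{n-t}{k-t}$. By Lemma \ref{generic}, each $T\in H_1$ lies in $D_0-c_T$ cliques of size $k$, where $c_T=O(\eta n^{k-t})$, and in $y_T=\Omega(n^k)$ cliques $Y$ of size $k+t$. Theorem \ref{integral}, applied to $NT$ on $Y$, gives rational numbers $\psi_{T,Y}(Q)=O(1)$, zero unless $Q\subset Y$, with $\sum_Q\psi_{T,Y}(Q)\partial Q=T$. Give each $k$-clique the weight
$$\varphi(Q)=1+\sum_{T\in H_1}\frac{c_T}{y_T}\sum_Y\psi_{T,Y}(Q).$$
The cliques through any edge of $H_1$ have total weight exactly $D_0$. Only $O(n^t)$ pairs $(T,Y)$ contribute to a given $Q$, so $\varphi(Q)=1+O(\eta)\in[0,2]$. After averaging over $G$, we may assume that $\varphi$ is invariant.

Call a $k$-clique {\em good} if its $t$-subsets lie in distinct orbits. By Lemma \ref{generic}(1), each $T\in H_1$ lies in $O(n^{k-t-1})$ $k$-cliques that are not good. Distinct good cliques through $T$ lie in distinct orbits. Select each orbit of good cliques independently with probability $\varphi(Q)/2$. Form a hypergraph $\mathcal H$ with one edge for each selected orbit. This edge consists of the $\binom kt$ orbits of $t$-sets that it covers, and one private vertex that serves to avoid repeated edges. By Chernoff's bound, we may assume that every orbit of $H_1$ has degree $(1+o(1))D_0/2$. By Lemma \ref{generic}(2), any two vertices lie in $O(n^{k-t-1})$ edges.

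For each $(t-1)$-set $S$, let $\omega_S(e)$ be the number of $t$-sets containing $S$ whose orbits belong to $e$. Then $\omega_S(e)=O(1)$ and $\omega_S(\mathcal H)=(1+o(1))d_{H_1}(S)D_0/2$, where $d_{H_1}(S)\ge n/2$. Apply Theorem \ref{nibble} with $\alpha=1/(2k)$ and with $D$ the maximum degree. The matching gives a strictly $v$-cyclic decomposition of $H_1\setminus H_2$, for an invariant $H_2\subseteq H_1$ with $\Delta(H_2)=o(n)$.

{\em Step 4.} For one edge $T$ in each orbit of $H_2$, take a task with root $T$ whose pattern is a petal at $T$. Permit the tuples for which the petal lies in $R$. The roots have load $o(n)$, so Lemma \ref{embed} applies, by the choice of $R$. We obtain further orbits of blocks that cover $H_2$ and part of $R$. Let $L$ be the unused part of $R$. The $t$-graph $A$ is admissible, because Construction \ref{absorb} applies to the empty subgraph of $R$. Since $H$ and the part already decomposed are admissible too, so is $L$. A strictly $v$-cyclic decomposition of $A\cup L$ completes the proof.
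\end{proof}

\section{Perfect $2$-D OOCs}

To apply Theorem \ref{decomp} we need to recognize admissible $t$-graphs. When $3\mid v$, the residue $\ell(x)+\ell(y)+\ell(z)$ modulo $3$ depends only on the orbit of $\{x,y,z\}$. For an invariant $3$-graph $H$, let $\tau(H)\in\Z_3$ be the sum of these residues over the orbits of $H$.

\begin{Lemma}\label{lattice}
Let $n\ge k+t$, and let $H$ be an invariant $t$-graph that has only full edges and satisfies \eqref{D}. Then $H$ is admissible in each of the following cases:
\begin{enumerate}
\item[$(1)$] $t=2$ and $v$ is odd;
\item[$(2)$] $t=3$ and $3\nmid v$;
\item[$(3)$] $t=3$, $k=4$, $3\mid v$ and $\tau(H)=0$.
\end{enumerate}
\end{Lemma}

The proof is in Appendix III.

\begin{proof}[Proof of Theorem \ref{perfect}]
Let $K$ be the complete $t$-graph on $X$. The stabilizer of an $i$-set has order dividing $\gcd(v,i)$, and this order is attained. So \eqref{nec} says exactly that $K$ has only full edges and satisfies \eqref{D}. This proves necessity. For sufficiency, by Theorem \ref{decomp} we must show that $K$ is admissible. For $\lambda\le2$ this is Lemma \ref{lattice}.

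In the remaining case, $K\in\Lambda$ and $\pi K=v\overline K$, so the order of $\overline K$ modulo $\pi\Lambda$ divides $v$. Let $p$ be a prime dividing $v$; then $p\nmid t$. Put $X_0=\{0,\ldots,u-1\}$ and $L(T)=|T\cap X_0|$, so that $\pi L=t\overline K$. It suffices to show that $cL\in\Lambda$ for some $c$ prime to $p$, for then $p$ does not divide that order. If $|I|=i<t$ and $|I\cap X_0|=a$, then
$$d_L(I)=a\binom{n-i}{t-i}+(u-a)\binom{n-i-1}{t-i-1}.$$
For $i=0$ this is $t\binom nt/v$, a multiple of $\binom kt$. For $i\ge1$, use the integers $r_i=\binom{n-i}{t-i}/\binom{k-i}{t-i}$ to write
$$\binom{n-i-1}{t-i-1}\Big/\binom{k-i}{t-i}=\frac{(t-i)r_i}{n-i}=\frac{(t-i)r_{i+1}}{k-i}.$$
We need this number to have denominator prime to $p$. That is clear unless $p$ divides both $n-i$ and $k-i$, and hence both $i$ and $k$. In that case the $p$-part of $v$ exceeds $\lambda\ge i$. So $n-i$ has the same $p$-part as $\gcd(v,i)$, which divides $r_i$.
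\end{proof}

Taking $u=1$ gives two classical special cases.

\begin{Corollary}\label{cyclic}
A strictly cyclic Steiner quadruple system of order $n$ exists for all large $n\equiv2,10\pmod{24}$. For each $k\ge3$, a cyclic $(n,k,1)$ difference family exists for all large $n\equiv1\pmod{k(k-1)}$.
\end{Corollary}

\section{Optimal $2$-D $(u\times v,4,2)$-OOCs of all large orders}

In this section $n$ is large. Let $\cL$ be a $3$-graph with $\Delta(\cL)=O(1)$ that satisfies (a)--(c) of Section 3 and also
\begin{itemize}
\item[(d)] $\tau(\cL^c)=0$ if $3\mid v$;
\item[(e)] the number $\mu$ in \eqref{mu} is divisible by $4$.
\end{itemize}
By Lemma \ref{lattice} and Theorem \ref{decomp}, $\cL$ is the leave of a code with $\mu/4$ codewords. So it remains to construct leaves.

To check (d), suppose that $3\mid v$ and that $H$ consists of full triples and is invariant under all of $\Z_n$. The $\Z_n$-orbit of $T\in H$ splits into the $G$-orbits of $T,T+1,\ldots,T+u-1$. Since $\sum_{j=0}^{u-1}\lfloor(x+j)/u\rfloor=x$,
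\begin{equation}\label{tau}
\tau(H)\equiv\sum(x+y+z)\pmod3,
\end{equation}
summed over representatives $\{x,y,z\}$ of the $\Z_n$-orbits of $H$. In particular, $\tau(H)=0$ if $H=-H$.

\begin{Lemma}\label{odd13}
If $n\equiv1,3\pmod6$, there is a code with $J^{**}(u\times v)$ codewords.
\end{Lemma}

\begin{proof}
By \cite{pel}, a $\Z_n$-invariant Steiner triple system $\cL$ exists for every such $n\ne9$. If $3\mid n$, its number of triples is not a multiple of $n$, so it contains $\{0,n/3,2n/3\}$. Conditions (a)--(c) and (e) hold, with $\mu=u(n-1)(n-3)/6=4J^{**}$.

Let $3\mid v$. The set of all full triples has $\tau=0$. So by \eqref{tau}, condition (d) asks that the sums $x+y+z$ of the full base triples of $\cL$ add up to $0$ modulo $3$. Any base triple may be replaced by its negative. Hence (d) can be arranged unless the number $a$ of full base triples with non-zero sum is exactly $1$.

A base triple with non-zero sum uses two difference classes $\pm d$ with $3\nmid d$, and any other full base triple uses none or three. The full base triples use $n/3$ such classes if $9\mid n$, and $n/3-1$ otherwise. Thus $2a\equiv0$ or $1\pmod3$, and $a\ne1$.
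\end{proof}

\begin{Lemma}\label{odd5}
If $n\equiv5\pmod6$, there is a code with $J^{**}(u\times v)$ codewords.
\end{Lemma}

\begin{proof}
Here $\gcd(v,6)=1$. Choose $s\in\{1,3\}$ with $s\equiv u\pmod4$. There is an invariant graph $E$ in which the points of $s$ rows have degree $4$ and all other points have degree $1$. For $v\ge5$, join the points at difference $u$ or $2u$ within $s$ rows, pair off the other rows, and match paired rows column by column. For $v=1$, take $s$ disjoint stars with four edges and a perfect matching on the other points. Since $2|E|=n+3sv$, we have $|E|\equiv1\pmod3$.

Apply Lemma \ref{embed} with $t=2$. For one edge $xy$ in each orbit of $E$, it gives points $z_1,z_2$ such that all the pairs $xz_i,yz_i$ lie in distinct orbits outside $E$. The union $F$ of these orbits has maximum degree at most $\gamma n$, for any $\gamma>0$ fixed in advance. It is an edge-disjoint union of $|E|$ four-cycles. So $F^c$ has even degrees, and its number of edges $\binom n2-4|E|$ is divisible by $3$ and by $v$. By Lemma \ref{lattice}(1) and Theorem \ref{decomp}, $F^c$ has a strictly $v$-cyclic decomposition into triangles.

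Let $\cL$ consist of these triangles and the translates of all triples $\{x,y,z_i\}$. Pairs in $E$ have degree $3$ and all other pairs have degree $1$. Thus $d(x)=(n-1)/2+d_E(\{x\})\equiv0\pmod3$, and (a)--(d) hold. Finally $\mu=u(n^2-4n+1)/6-s$, and $(n^2-4n+1)/6\equiv1\pmod4$. So $\mu=4J^{**}$.
\end{proof}

\begin{Lemma}\label{even}
If $n$ is even, there is a code with $J^{**}(u\times v)$ codewords.
\end{Lemma}

\begin{proof}
We first give a $3$-graph $\cL^{(\delta)}$ with $\bar d=\delta$ that satisfies (a)--(d).
\begin{itemize}
\item $\cL^{(0)}$ is empty.
\item $\cL^{(3)}$ consists of all triples inside the cosets of the subgroup of order $4$ of $\Z_n$. Each coset carries a tetrahedron.
\item $\cL^{(4)}$ consists of those triples inside the cosets of the subgroup of order $6$ in which no two points differ by $n/2$. Each coset carries an octahedron.
\item $\cL^{(7)}$ is the union of $\cL^{(3)}$ and $\cL^{(4)}$, which have no common triple.
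\item For $\delta=5$, develop the triples
$$\{0,1,2\},\quad\{0,1,7\},\quad\{0,2,8\},\quad\{0,7,8\},\quad\{0,3,6\}$$
by $+3$ modulo $12$. This gives two octahedra and a tetrahedron. Multiples of $3$ have degree $7$, other points have degree $4$, and every pair $\{i,i+6\}$ has degree $2$. Identify $\Z_{12}$ with the subgroup of order $12$ of $\Z_n$. As $3\nmid v$, its intersection with $G$ preserves the configuration. Place the configuration on one coset from each $G$-orbit of cosets, and take all translates to obtain $\cL^{(5)}$.
\end{itemize}
All pair degrees are even. Short pairs have degree $0$ for $\delta=0,4$ and degree $2$ for $\delta=3,5,7$. Conditions (a)--(c) follow. If $3\mid v$, then $\delta=4$ or $7$, and (d) follows from \eqref{tau}.

Take representatives of the $\mu$ orbits of the complement. By (b), each orbit of pairs occurs an even number of times among their $3\mu$ pairs. So $\mu$ is even, and we are done if $4\mid\mu$. Suppose that $\mu\equiv2\pmod4$. Then $v$ is even, because for odd $v$ both $\binom n3$ and $|\cL^{(\delta)}|$ are multiples of $4$. We increase the number of orbits of the leave by two, or by six in the exceptional case of the definition of $J^{**}$, while preserving (a)--(d). This gives $\mu=4J^{**}$.

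{\em Case $v\ge6$.} Add the orbits of $\{0,u,3u\}$ and $\{0,2u,3u\}$. They are distinct and full. They are also new: their triples have three different cyclic gaps, whereas every triple of $\cL^{(\delta)}$ within a row has two equal gaps. Point degrees rise by $0$ or $6$, degrees of full pairs by $0$ or $2$, and degrees of short pairs by $0$ or $4$. The columns of the two triples sum to $9$, so (d) is preserved.

{\em Case $v=4$.} For $\delta=3$ we have $\mu=2u(u-1)(4u+1)/3\equiv0\pmod4$. So $\delta=5$, and each coset of $\Z_{12}$ is invariant. In one coset, replace the base triple $\{0,3,6\}$ by $\{0,1,3\}$, $\{1,3,6\}$ and $\{0,1,6\}$. Its three rows now have degrees $10$, $7$ and $4$. Pair degrees remain even, and short pairs still have degree $2$.

{\em Case $v=2$.} For $\delta=3$ and $\delta=5$ the values of $\mu$ are $u(n+1)(n-4)/6$ and $u(n^2-3n-8)/6$. In both cases $u$ is even and $4\mid n$, so these are multiples of $4$. Hence $\delta=4$ or $0$.

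If $\delta=4$, take one octahedron, on points $a,a',b,b',c,c'$. Replace it by the twelve triples of these points that lie in neither $\{a,a',b,c\}$ nor $\{a,a',b',c'\}$. The three rows have degrees $4,7,7$, all pair degrees are even, and the short pairs have degrees $0,4,4$.

If $\delta=0$, then $\mu=u(2u-1)(u-1)/3\equiv2\pmod4$ with $\gcd(u,6)=1$, so $u\equiv7,11\pmod{12}$. This is the exceptional case. Fix three rows and take the twelve triples within their union that contain a short pair. They form six orbits. On these rows, points have degree $6$, full pairs have degree $2$, and short pairs have degree $4$.
\end{proof}

Theorem \ref{upper} and Lemmas \ref{odd13}--\ref{even} together prove Theorem \ref{main}.

\section{Conclusion}

Table II summarizes the results.

\begin{center}\footnotesize
{\bf Table II\\ Results of this paper}\\[6pt]
\begin{tabular}{|c|l|l|c|}\hline
Parameters & Conditions & Result & Source\\\hline
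$(u\times v,4,2)$ & none & $\Phi\le J^{**}$, including \eqref{conj} & Theorem \ref{upper}\\
$(u\times v,4,2)$ & $uv\ge n_0$ & $\Phi=J^{**}$ & Theorem \ref{main}\\
$(u\times v,k,\lambda)$ & $uv\ge n_0(k)$; $\lambda\le2$ or $\gcd(v,k)=1$ & a perfect code exists iff \eqref{nec} holds & Theorem \ref{perfect}\\\hline
\end{tabular}
\end{center}

Two questions remain. First, we have not computed $n_0$, and our method would give a very large value. Listing the finitely many pairs with $\Phi(u\times v,4,2)<J^{**}(u\times v)$ will need explicit constructions such as those of \cite{fc,lf}. Second, Theorem \ref{decomp} reduces the existence of large perfect codes, for every $k$ and $\lambda$, to the admissibility of the complete $t$-graph. For $\lambda\ge3$ we have derived this from \eqref{nec} only under the extra hypothesis of Theorem \ref{perfect}, and we do not know whether that hypothesis is needed.

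\section*{Appendix I}

We first bound the load created by random choices. For use in Appendix II we allow two settings. In the first, the points are $X$, the group is $G$, and $D=n$. In the second, the points are $\Z$, the group is $u\Z$ with $u\le n$, and the roots and possible choices of each task lie in an interval of length $D$, where $1\le D\le n$.

\begin{ALemma}\label{random}
Suppose that the roots of a list of tasks have load at most $b$, where $b\ge\log^2n$. Let $\beta\ge1$. Perform the tasks in turn at random so that, given the earlier choices, any set of $a$ points lies in the next set $Z$ with probability at most $\beta D^{-a}$. Then with probability $1-o(1)$ the enlarged roots have load at most $4^t\beta b$.
\end{ALemma}

\begin{proof}
Fix a $(t-1)$-set $S$. A root $U$ and a group element $g$ contribute to the load at $S$ only if $U+g$ lies within distance $D$ of every point of $S$, and $S\setminus S'\subseteq Z+g$, where $S'=S\cap(U+g)$. For given $S'$, such a set $U+g$ contains one of at most $(3D)^{t-1-|S'|}$ sets of size $t-1$. So there are at most $(3D)^{t-1-|S'|}b$ candidates $(U,g)$. Each contributes with conditional probability at most $\beta D^{-(t-1-|S'|)}$. Summing over $S'$, the conditional expectations of the contributions of the tasks add up to at most $M=4^{t-1}\beta b$.

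As $S$ is non-empty, one task contributes at most $2h^2$. Apply the inequality $\mathbb E\,e^Y\le e^{2\mathbb EY}$, valid for $0\le Y\le1$, conditionally to each contribution divided by $2h^2$. By Markov's inequality, the load at $S$ exceeds $3M$ with probability at most $e^{-M/(2h^2)}$. Only $n^{O(1)}$ orbits of sets $S$ need to be considered.
\end{proof}

\begin{proof}[Proof of Lemma \ref{embed}]
Put $\beta=2h^h/\xi$ and $C=4^t\beta$. Perform the tasks in turn. While the enlarged roots chosen so far have load at most $C\theta n$, the union $F$ of the orbits already used has $\Delta(F)\le2hC\theta n$. If $\theta_0$ is small, Lemma \ref{generic} shows that at least $\xi n^w/2$ permitted tuples have the property in its part (1) and give a pattern disjoint from $F$. Choose one of them uniformly. If the load ever exceeds $C\theta n$, take $Z=\emptyset$ in all later tasks. Lemma \ref{random} applies to this process with $b=\theta n$. It shows that, with probability $1-o(1)$, the load never exceeds $C\theta n$.
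\end{proof}

\section*{Appendix II}

We prove Lemma \ref{span}. We need a standard consequence of Theorem \ref{integral}.

\begin{ALemma}\label{cone}
Let $P$ be a $(q,s)$-divisible vector and $W$ a set of $q+s$ points. Then $P$ is an integer combination of vectors $\partial B$, where each $q$-set $B$ lies in $f\cup W$ for some $f$ in the support of $P$.
\end{ALemma}

\begin{proof}
Among the sets $f\setminus W$ with $f$ in the current support, take a largest one, $I$. The link $P_I$ is supported on $W$. By Theorem \ref{integral}, we can remove it by subtracting a combination of vectors $\partial(I\cup B')$ with $B'\subseteq W$. Every other set $f$ affected has $f\setminus W\subsetneq I$. Repeat until the vector is zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{span}]
We prove two assertions together, for all $k>t$, by induction on $t$: the lemma itself, and that every invariant $R$ is spanned by a list of load $O(n)$. The induction starts at $t=1$, where we take $G$ trivial. Then $\Delta(R)=|R|$ and the load of a list is its length. Lemma \ref{cone}, with a fixed $W$, gives a spanning list of length $O(|R|)$.

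Let $t\ge2$. We work on $\Z$ with the group $u\Z$. Replace $R$ by the set of all $t$-subsets of $\Z$ of diameter at most $n-1$ that reduce modulo $n$ to an edge of $R$. This at most doubles $\Delta(R)$. A divisible vector on $X$ lifts to one on $\{0,\ldots,n-1\}$. A set of diameter at most $n-1$ reduces injectively, and a $(t-1)$-subset of $X$ has $t-1$ such lifts up to translation by $n\Z$. So it suffices to span the new $R$ by $k$-sets of diameter at most $n-1$; reduction multiplies the load by at most $t-1$.

Let $n^{1/(2k)}\le D\le n$. Call a pair {\em long} if its points differ by more than $2D/3$. The {\em core} of a set is the union of the long pairs in it.

\medskip\noindent{\bf Claim.} {\em Let $2\le j\le t$, and let $R$ be an invariant $t$-graph on $\Z$ whose edges have diameter at most $D$ and cores of size at most $j$. There is a list $\cQ$ of $k$-sets of diameter at most $D$ with the following property. Every divisible vector on $R$ can be changed, by subtracting an integer combination of the $\partial(Q+g)$, into one supported on sets with cores of size less than $j$. The load of $\cQ$ is $O(D)$. For each $\eps'>0$ there is $\theta'>0$ such that, for large $n$, the load can be made at most $\eps'D$ whenever $\Delta(R)\le\theta'D$.}
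\medskip

To prove the Claim, let $J$ run over orbit representatives of the $j$-sets of diameter at most $D$ that equal their own core. Put
$$M_J=\Z\cap[\max J-2D/3,\ \min J+2D/3].$$
This interval lies between $\min J$ and $\max J$, is disjoint from $J$, and has between $D/4$ and $D$ points. No long pair in $J\cup M_J$ meets $M_J$. Put $q=k-j$ and $s=t-j$. An edge of $R$ containing $J$ has core $J$, so the link $R_J$ is an $s$-graph on $M_J$.

Suppose that, for each $J$, a list $\cB_J'$ of $q$-subsets of $M_J$ spans $R_J$ with respect to the trivial group. Then the sets $J\cup B$ with $B\in\cB'_J$ form a list $\cQ$ with the required property. Indeed, the link at $J$ of a divisible vector is $(q,s)$-divisible, so a combination of the $\partial(J\cup B)$ removes all edges containing $J$. The other $t$-sets affected have cores properly contained in $J$. The same applies to each translate of $J$. It remains to choose the lists $\cB_J'$ so that $\cQ$ has small load.

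If $s=0$, take one uniformly random $q$-subset of $M_J$ for each $J\in R$, and nothing for the other $J$. Lemma \ref{random} gives load $O(\Delta(R)+\log^2n)$.

Let $s\ge1$. By induction, applied on $M_J$ with the trivial group, $R_J$ is spanned by a list $\cB_J$ in which each $(s-1)$-set lies in at most $b$ members. We take the same $b\ge\Delta(R)+\log^2n$ for all $J$. Then $b=O(D)$, and $b/D$ can be made as small as we wish if $\Delta(R)/D$ is small enough and $n$ is large. The lists for different $J$ might concentrate on the same sets, so we randomize them.
\begin{itemize}
\item Step 1: For each $B\in\cB_J$, choose a uniformly random $(q-s)$-subset $Z_B$ of $M_J\setminus B$. For each $s$-set $f$, list the members of $\cB_J$ containing it as $B_1^f,B_2^f,\ldots$, and put $K_i^f=f\cup Z_{B_i^f}$.
\item Step 2: Call the following divisible vectors {\em pieces}:
$$P_B=\partial B-\sum_{f\in\binom Bs}\partial(f\cup Z_B),\qquad\qquad\partial K_{i+1}^f-\partial K_i^f .$$
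Each piece involves one or two members $B$, and each $B$ is involved in $O(1)$ pieces. The sets $f$ cancel. So every $s$-set in the support of a piece lies in a set $I\cup Z_B$, where $B$ is involved in the piece and $I\in\binom B{s-1}$. For each piece $P$, choose a uniformly random $(q+s)$-subset $W_P$ of $M_J$.
\item Step 3: Let $\cB_J'$ consist of the sets $K_1^f$ with $f\in R_J$ (where defined), and of all $q$-subsets of the sets $I\cup Z_B\cup W_P$, where $B$ is involved in $P$ and $I\in\binom B{s-1}$.
\end{itemize}
By Lemma \ref{cone}, $\cB_J'$ generates every piece. If $L=\sum_Bc_B\partial B$ is supported on $R_J$, then
$$L=\sum_Bc_BP_B+\sum_f\sum_ic_{B_i^f}\,\partial K_i^f,\qquad\text{and}\qquad\sum_ic_{B_i^f}=L(f).$$
So $L$ differs from $\sum_{f}L(f)\partial K_1^f$ by an integer combination of pieces. Hence $\cB_J'$ spans $R_J$.

To bound the load, regard the choice of $Z_B$ as a task. Its roots are the sets $J\cup I$ with $I\in\binom B{s-1}$, and the sets $J\cup f$ with $f\in R_J$ and $B=B_1^f$. Roots of the first kind have size $t-1$, and a $(t-1)$-set contains $O(1)$ translates of the sets $J$. So these roots, over all $J$, have load $O(b)$. Roots of the second kind lie in distinct orbits of $R$, so they have load at most $\Delta(R)$. By Lemma \ref{random}, we can fix the sets $Z_B$ so that the enlarged roots have load $O(b)$. Now regard the choice of $W_P$ as a task whose roots are the corresponding sets $J\cup I\cup Z_B$. Each of these is used $O(1)$ times, so Lemma \ref{random} again gives load $O(b)$. Every member of $\cQ$ is one of the $O(1)$ $k$-subsets of an enlarged root from one of the two rounds. Thus $\cQ$ has load $O(b)$, and the Claim is proved.

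\medskip
After an application of the Claim, replace $R$ by the set of those $t$-sets with cores of size less than $j$ that belong to $R$ or lie in a translate of a member of $\cQ$. This raises $\Delta(R)$ by at most $k$ times the load of $\cQ$. Applying the Claim for $j=t,t-1,\ldots,2$ reduces the diameter from $D$ to $2D/3$. Do this for $D=D_i=(2/3)^i(n-1)$, $i=0,1,\ldots$, until we reach the first value $D_*<n^{1/(2k)}$.

Finally add orbit representatives of all $k$-sets of diameter at most $D_*$. They have load at most $(3D_*)^k=o(n)$, and they generate every divisible vector whose edges have diameter at most $D_*$. To see this, let $x$ be the least point in the edges of such a vector. While the greatest point $z$ exceeds $x+D_*$, remove the link at $z$ by Theorem \ref{integral} on $[z-D_*,z-1]$. Then apply Theorem \ref{integral} on $[x,x+D_*]$.

The union of all these lists spans the original $R$, and has load $O(\sum_iD_i)+o(n)=O(n)$. Given $\eps$, choose $i_0$ so that the rounds with $i\ge i_0$ contribute at most $\eps n/3$. There are only $(t-1)i_0$ earlier applications of the Claim, all with $D\ge D_{i_0}$. Choose their thresholds $\theta'$ from the last to the first. We obtain $\theta>0$ such that, if initially $\Delta(R)\le\theta n$, they contribute at most $\eps n/3$ in total. This completes the induction.
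\end{proof}

\section*{Appendix III}

\begin{proof}[Proof of Lemma \ref{lattice}]
Call a $t$-vector $L$ {\em orbit-divisible} if $\binom{k-i}{t-i}$ divides $\sum_{I\in O}d_L(I)$ for every orbit $O$ of $i$-sets with $i<t$. If $L$ is a set of orbit representatives of $H$, this sum is $d_H(I)/|G_I|$ for $I\in O$. So $L$ is orbit-divisible by \eqref{D}.

A {\em test function} is an invariant map $f$ from $t$-sets to $\mathbb R/\Z$ whose linear extension vanishes on every $\partial Q$, and hence on $\Lambda$ by Theorem \ref{integral}. By duality, $\pi L\in\pi\Lambda$ if and only if $f(L)=0$ for every test function. The group $\Lambda$ is defined by congruences on the degrees $d_L(I)$ with $|I|<t$, and characters of subgroups extend. So $f(T)$ is a sum of terms indexed by the proper subsets of $T$. As $\mathbb R/\Z$ is a divisible group, the terms of smaller subsets can be shared equally among the $(t-1)$-subsets containing them. Thus $f(T)=\sum_{S\in\binom T{t-1}}\varphi(S)$ for some function $\varphi$, which need not be invariant.

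\medskip\noindent{\em Pairs.} Let $t=2$, and let $L$ be any orbit-divisible vector. If $v$ is even and $k$ is odd, assume also that
\begin{equation}\label{parity}
\sum_{xy}L(xy)(\ell(x)+\ell(y))\equiv0\pmod2.
\end{equation}
We show that $f(L)=0$, which gives case (1). Write $f(xy)=\varphi(x)+\varphi(y)$. Since $(k-1)\sum_{x\in Q}\varphi(x)=0$ for all $k$-sets $Q$, the function $(k-1)\varphi$ is a constant $c$ with $kc=0$. By invariance of $f$, the values of $\varphi(x+u)-\varphi(x)$ at any two points have sum zero. So this difference is a constant $\rho\in\{0,\frac12\}$. Also $v\rho=(k-1)\rho=0$, so $\rho=0$ unless $v$ is even and $k$ is odd. By \eqref{parity}, subtracting $\rho\ell$ from $\varphi$ does not change $f(L)$. It makes $\varphi$ constant on rows and preserves $c$. The degree sum of $L$ over each row is a multiple of $k-1$. Hence $f(L)=\frac{2d_L(\emptyset)}{k-1}\,c$, which is zero because the coefficient is a multiple of $k$.

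\medskip\noindent{\em Triples.} Let $t=3$, let $L$ be a set of orbit representatives of $H$, and write $f(xyz)=\varphi(xy)+\varphi(xz)+\varphi(yz)$. We first make $\varphi$ invariant. The function $\psi(S)=\varphi(S+u)-\varphi(S)$ sums to zero on every triangle. Fix a point $o$. Then $\psi(xy)=-\psi(ox)-\psi(oy)$, so $2(\psi(ox)+\psi(oy)+\psi(oz))=0$ for all distinct $x,y,z\ne o$. Thus $2\psi(ox)$ is a constant of order dividing $3$. It follows that
$$\psi(xy)=c+\kappa(x)+\kappa(y)\qquad\text{with}\quad3c=0,\quad2\kappa=0.$$
Summing over the translates of a pair gives $vc=0$, so $c=0$ in case (2). In case (3), the map $xyz\mapsto(\ell(x)+\ell(y)+\ell(z))/3$ is a test function that vanishes on $L$. It arises from $\varphi(xy)=-(\ell(x)+\ell(y))/3$, for which $\psi=1/3$. After subtracting a multiple of it from $f$, we again have $c=0$.

The same summation now shows that $\sigma=\sum_{g\in G}\kappa(x+g)$ is independent of $x$. If $v$ is odd, replace $\kappa$ by $\kappa+\sigma$ to make $\sigma=0$. If $v$ is even, sum $\psi$ over the $v/2$ short pairs of a row. This sum equals $\sigma$ and telescopes to zero. In both cases $\kappa$ sums to zero on each row, so $\kappa(x)=\kappa_1(x+u)-\kappa_1(x)$ for some $\kappa_1$ with $2\kappa_1=0$. Replacing $\varphi(xy)$ by $\varphi(xy)-\kappa_1(x)-\kappa_1(y)$ leaves $f$ unchanged and makes $\varphi$ invariant.

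As $L$ is orbit-divisible, there is a $2$-vector $L'$ with $(k-2)\pi L'=\sum_Sd_L(S)\,\pi S$, the sum being over all pairs $S$. Then $f(L)=f'(L')$, where $f'=(k-2)\varphi$. The function $f'$ is a test function for pairs, since its sum over the pairs of a $k$-set $Q$ is $f(\partial Q)=0$. The degree sum of $L'$ over a row is $2/(k-2)$ times that of $L$, and $d_{L'}(\emptyset)=3d_L(\emptyset)/(k-2)$. So $L'$ is orbit-divisible. If $v$ is even, then $k-2$ times the sum in \eqref{parity} for $L'$ is even, because each point of a triple lies in two of its pairs. So $L'$ satisfies \eqref{parity} when $k$ is odd. By the result for pairs, $f(L)=f'(L')=0$.
\end{proof}

\end{document}
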